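\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\val}{val}
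\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\title[Rational lifts of multitangents to K3 surfaces]{Combinatorics and rational lifts of multitangent hyperplanes to K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general K3 surface of genus $g$ has finitely many hyperplane sections with $g$ nodes. Their number $N_g$ is given by the Yau--Zaslow formula, and the first cases are the 324 bitangents of a plane sextic and the 3200 tritangent planes of a quartic surface. We prove that for every odd prime $p$ and every $g\geq 2$ there is a K3 surface over $\QQ_p$ for which all $N_g$ hyperplanes, together with all their tangency points, are defined over $\QQ_p$. The same holds over any large field of characteristic zero in which $-1$ is a sum of two squares.

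The proof determines the field of definition of each hyperplane near an elliptic K3 surface, by a rule that only involves transposing partitions. Over the reals, this rule produces surfaces with $N_g^{c+o(1)}$ real multitangent hyperplanes, where $c=\sqrt{29/32}>0.95$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An enumerative problem posed over a field $K$ seldom has all its solutions defined over $K$. Deciding whether this happens for \emph{some} input is an old question, which starts with Pl\"ucker's plane quartic with 28 real bitangents. Degenerations give a way to approach it: one lists the limits of the solutions, and asks which of them lift over the ground field. For example, Vakil~\cite{Vakil} showed in this way that Schubert problems on Grassmannians can have all their solutions real, or all $p$-adic.

For bitangents to quartics, this program was carried out by Cueto and Markwig~\cite{CM}. They classified the shapes of tropical bitangent classes, gave sign rules deciding which ones lift to the reals, and showed that the tangency points of real lifts are real too. Markwig, Payne and Shaw~\cite{MPS} extended the rules to Henselian fields, and Cueto, Len, Markwig and Ren~\cite{CLMR} treated the 120 tritangent planes of a space sextic. In both problems the tangency conditions describe rational curves on a del Pezzo surface, the solutions are theta characteristics, and the analysis runs through a finite list of cases.

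The next surfaces in line are K3 surfaces, and they give an infinite sequence of problems. Let $(X,L)$ be a general polarized K3 surface with $L^2=2g-2$. The rational curves in $|L|\simeq\PP^g$ have $g$ nodes each~\cite{Chen}, so they correspond to hyperplanes tangent to $X$ at $g$ points. We call them \emph{multitangents}. Their number $N_g$ was predicted by Yau and Zaslow~\cite{YZ} and established in~\cite{Beauville,BL}:
\begin{equation}\label{eq:YZ}
\sum_{g\geq 0}N_g\,q^g=\prod_{n\geq 1}\frac{1}{(1-q^n)^{24}}=1+24q+324q^2+3200q^3+25650q^4+\cdots.
\end{equation}
For $g=2$ they are the bitangents of a plane sextic, and for $g=3$ the tritangent planes of a quartic surface. The structure provided by theta characteristics is absent here: the Galois groups of these two problems are full symmetric groups~\cite{Harris,Zhan}. Weighted counts are known over the reals, by work of Kharlamov and R\u{a}sdeaconu~\cite{KR1,KR2}, and over other fields, by work of Pajwani and P\'al~\cite{PP}. Such counts do not tell how many multitangents can be defined over the ground field.

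Our first result computes the field of definition of every multitangent near a suitable limit, for all $g$ at once. The limit is the one used by Bryan and Leung~\cite{BL}: an elliptic K3 surface $X_0$ with a section $S$ and fiber class $F$, together with the class $S+gF$. We allow any \emph{semistable} surface, so the singular fibers $F_i$ are cycles of $n_i\geq 1$ rational curves with $\sum n_i=24$. Each cycle has two orientations. A fiber is \emph{split} if the fiber and its orientations are defined over the ground field. A \emph{shape of weight $g$} attaches to each oriented fiber a partition $\lambda^i$ with empty $n_i$-core, in such a way that $\sum|\lambda^i|/n_i=g$ and reversing an orientation transposes the partition. The Galois group permutes oriented fibers, hence it acts on shapes.

\begin{theorem}\label{thm:classification}
Let $X_0$ be a semistable elliptic K3 surface with a section over a field $k$ of characteristic zero, and let $g\geq 2$. Let $(X,L)$ be a generic deformation of $(X_0,S+gF)$ over $\KK=k(\!(\tau)\!)$, in the sense of Definition~\ref{def:generic}. Then:
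\begin{enumerate}[(i)]
\item there is a Galois-equivariant bijection $\bl\mapsto C_{\bl}$ between shapes of weight $g$ and multitangents of $X$, and every $C_{\bl}$ is nodal;
\item if $\bl$ is empty on all non-split fibers, then $C_{\bl}$, its $g$ nodes and their $2g$ branches are defined over $\KK$.
\end{enumerate}
\end{theorem}

Over $\CC$, partitions already index the virtual contributions computed in~\cite{BL}, and nodality is a theorem of Chen~\cite{Chen}, who also worked with this limit. We take from~\cite{BL} the idea of unwinding each singular fiber into an infinite chain. What is new is the arithmetic information. To obtain it, we replace stable maps by a single non-reduced divisor on the unwound surface. This divisor lifts uniquely, and its lift has explicit local equations from which the nodes can be read off.

We call a multitangent \emph{totally rational} if it satisfies the conclusion of (ii). Recall that a field is \emph{large} if every smooth curve over it with a rational point has infinitely many. Local fields and fields of Laurent series are examples. The following is our main result:

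\begin{theorem}\label{thm:main}
Let $K$ be a large field of characteristic zero in which $-1$ is a sum of two squares, for instance $\QQ_p$ with $p$ odd. For every $g\geq 2$ there is a K3 surface of genus $g$ over $K$ with $N_g$ distinct multitangents, all of which are totally rational.
\end{theorem}

In particular, over each such field there is a smooth plane sextic with 324 rational bitangents and a smooth quartic surface with 3200 rational tritangent planes, and all tangency points are rational as well. Notice that the field is fixed while $g$ grows.

The hypothesis on $-1$ excludes two completions of $\QQ$, namely $\QQ_2$ and $\RR$, and we do not settle these cases. Over $\RR$, topology forces some fibers to be non-split. Theorem~\ref{thm:classification} still gives an exact count:

\begin{theorem}\label{thm:real}
For every $g\geq 2$ there is a real K3 surface of genus $g$ with $N_g$ distinct multitangents, exactly $R_g$ of which are real, where
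\[
\sum_{g\geq 0}R_g\,q^g=\prod_{n\geq 1}\frac{(1+q^{2n-1})^3}{(1-q^n)^{21}}.
\]
The ratio $\log R_g/\log N_g$ tends to $\sqrt{29/32}\approx 0.952$.
\end{theorem}

For $g=2$ this matches the sextic with 318 real bitangents found by Blomme, Brugall\'e and Garay~\cite{BBG}. The signed count $w_g$ of~\cite{KR1} grows fastest when the real locus has Euler characteristic $-18$, and then it yields the smaller exponent $\sqrt{13/16}\approx 0.901$. Table~\ref{tab:real} compares the first values.

\begin{table}[htb]
\begin{tabular}{|c||c|c|c|c|}
\hline $g$ & 2 & 3 & 4 & 5\\
\hline\hline $w_g$ & 192 & 1536 & 10152 & 58284\\
\hline $R_g$ & 318 & 3056 & 23718 & 157344\\
\hline $N_g$ & 324 & 3200 & 25650 & 176256\\
\hline
\end{tabular}
\medskip
\caption{Signed, real and complex counts of multitangents.\label{tab:real}}
\end{table}

Here is the plan. Section~\ref{sec:prelim} fixes conventions and the genericity condition. Section~\ref{sec:shapes} attaches a divisor to each shape, and Section~\ref{sec:lifting} lifts it to a multitangent. In Section~\ref{sec:local} we find local equations for the lifts and locate their nodes. Section~\ref{sec:classification} proves Theorem~\ref{thm:classification}. Section~\ref{sec:rational} exhibits the elliptic surfaces needed for Theorems~\ref{thm:main} and~\ref{thm:real}, and closes with an open question.

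\subsection{Applying the rule}
Theorem~\ref{thm:classification} needs very little input. From a Weierstrass equation of $X_0$ one computes the singular fibers and the two tangent directions at the node of each singular cubic. These directions are the orientations. A multitangent is defined over $\KK$ exactly when its shape is Galois-invariant.

\begin{example}\label{ex:quartic}
Take $g=3$ and a surface with 24 nodal fibers, so that all partitions are allowed. There are three kinds of shapes:
\begin{enumerate}[(a)]
\item one box on each of three fibers, giving $\binom{24}{3}=2024$ shapes;
\item $(2)$ or $(1,1)$ on one fiber and one box on another, giving $2\cdot 24\cdot 23=1104$ shapes;
\item $(3)$, $(2,1)$ or $(1,1,1)$ on one fiber, giving $72$ shapes.
\end{enumerate}
The total is 3200. Suppose all singular fibers lie over rational points and $s$ of them are not split. A shape is invariant when its partitions on these $s$ fibers are equal to their transposes. This fails for $46s$ shapes in (b) and $2s$ shapes in (c). Hence the quartic surface $X$ has exactly $3200-48s$ tritangent planes over $\KK$.
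\end{example}

\section{K3 surfaces, multitangents and their limits}\label{sec:prelim}

All fields have characteristic zero, and $g\geq 2$ is fixed. We write $R=k[\![\tau]\!]$ and $\KK=k(\!(\tau)\!)$, with $\val(\tau)=1$. We let $\overline{R}$ be the valuation ring of an algebraic closure $\overline{\KK}$.

\subsection{Multitangents}

\begin{definition}\label{def:K3}
A \emph{K3 surface of genus $g$} over $K$ is a K3 surface $X$ with an ample line bundle $L$, both defined over $K$, such that $L^2=2g-2$ and all members of $|L|$ over $\overline{K}$ are integral. A \emph{multitangent} is a member of $|L|$ over $\overline{K}$ of geometric genus zero.
\end{definition}

Integrality holds, for example, when $L$ generates the geometric Picard group. By~\cite{SD}, it implies that $X$ is a double plane branched along a smooth sextic if $g=2$, and a smooth quartic surface if $g=3$. We use the Yau--Zaslow formula only as an upper bound.

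\begin{theorem}[\cite{Beauville,FGvS}]\label{thm:YZ}
On a K3 surface of genus $g$, the Euler characteristics of the compactified Jacobians of the multitangents are positive integers with sum $N_g$. In particular, there are at most $N_g$ multitangents.
\end{theorem}

\subsection{Deforming elliptic surfaces}

Let $X_0\to\PP^1_k$ be as in Theorem~\ref{thm:classification}. The class $L_0=S+gF$ is nef, with $L_0^2=2g-2$ and $L_0\cdot F=1$. We fix a finite Galois extension $k'/k$ over which all singular fibers are split.

We recall the deformation theory of K3 surfaces from~\cite{Deligne}. The universal formal deformation of $X_0$ has as its base a power series ring $(\Lambda,\fm)$ in 20 variables over $k$. A line bundle $V$ on $X_0$ extends in at most one way to a given deformation, and the locus where it extends is cut out by one equation $f_V\in\fm$. The linear part of $f_V$ is the cup product with $c_1(V)\in H^1(\Omega^1_{X_0})$. In characteristic zero, linearly independent classes in $\Pic(X_0)$ have linearly independent Chern classes, since the intersection form is non-degenerate. In particular, $f_{L_0}\notin\fm^2$.

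Let $\cV$ be the set of classes of non-zero effective divisors $V$ on $X_{0,\overline{k}}$ that are supported on fibers and for which $S+200gF-V$ is an effective class. These classes have bounded degree, so $\cV$ is finite. They are all defined over $k'$.

\begin{definition}\label{def:generic}
A \emph{generic deformation} of $(X_0,L_0)$ is one induced by a local homomorphism $\varphi\colon\Lambda\to R$ such that $\varphi(f_{L_0})=0$ and, after extending scalars to $k'$, $\val\varphi(f_V)=1$ for all $V\in\cV$.
\end{definition}

Generic deformations exist over $k$. Indeed, each $V\in\cV$ is independent of $L_0$ because $V\cdot F=0$. Since $k$ is infinite, the smooth hypersurface $f_{L_0}=0$ has a $k$-rational tangent vector on which no $df_V$ vanishes, and any arc with this tangent vector will do.

K3 surfaces with a primitive big and nef line bundle form an algebraic stack~\cite{Olsson,Maulik}. Therefore our formal deformation comes from a smooth proper algebraic space $\cX$ over $R$ with a line bundle extending $L_0$. We write $(X,L)$ for its generic fiber.

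\begin{lemma}\label{lem:integral}
The pair $(X,L)$ is a K3 surface of genus $g$ over $\KK$.
\end{lemma}
\begin{proof}
Suppose that, over a finite extension of $\KK$, a member of $|L|$ is the sum of two non-zero effective divisors. Their closures are Cartier divisors, and they specialize to non-zero effective divisors on $X_0$ with total class $L_0$. As $L_0\cdot F=1$, one of the two is supported on fibers. Its class $V$ lies in $\cV$ and extends along the family, so $\varphi(f_V)=0$. This is a contradiction.

Specialization also shows that $L$ is nef. If $\Gamma$ were an integral curve with $L\cdot\Gamma=0$, then $\Gamma^2=-2$ and $(L-\Gamma)^2=2g-4\geq 0$. By Riemann--Roch, $L-\Gamma$ would be effective and non-zero, which we have just excluded. Thus $L$ is ample.
\end{proof}

\section{Shapes and their divisors}\label{sec:shapes}

We first collect some standard facts on partitions (see~\cite[I.1]{Macdonald}). The \emph{content} of the box in row $a$ and column $b$ is $b-a$. Let $d_c(\lambda)$ be the number of boxes of $\lambda$ with content $c$. Transposition replaces $d_c$ by $d_{-c}$. The \emph{Maya set} of $\lambda$ is
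\[
M=M(\lambda)=\{\lambda_a-a : a\geq 1\}\subset\ZZ.
\]
A set is a Maya set exactly when it is obtained from $\ZZ_{<0}$ by removing finitely many elements and adding the same number of non-negative ones. Adding a box of content $c$ replaces $c-1\in M$ by $c\notin M$. Boxes are in bijection with pairs $j'<j$ with $j'\notin M$ and $j\in M$, and $j-j'$ is the hook length. Setting $l_c=\#\{j\notin M: j<c\}$ and $r_c=\#\{j\in M: j\geq c\}$, we have
\begin{equation}\label{eq:contents}
l_c-r_c=c,\qquad d_c=\min(l_c,r_c),\qquad d_c-d_{c+1}=[c\in M]-[c<0],
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise.

\begin{definition}
A partition is \emph{$n$-balanced of weight $a$} if for each residue class modulo $n$ exactly $a$ of its boxes have content in that class. Equivalently, it has size $na$ and empty $n$-core.
\end{definition}

\begin{lemma}\label{lem:balanced}
The generating series of $n$-balanced partitions by weight is $\prod_{m\geq 1}(1-q^m)^{-n}$. An $n$-balanced partition of weight $a$ has exactly $a$ boxes with hook length divisible by $n$.
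\end{lemma}
\begin{proof}
For $0\leq e<n$ let $M_e=\{j: e+nj\in M\}$. Summing the last identity in~\eqref{eq:contents} over a residue class shows that $\lambda$ is $n$-balanced if and only if each $M_e$ is the Maya set of a partition $\mu^e$. Any $n$-tuple of partitions arises once in this way. The formula $|\lambda|=\sum_j j\,([j\in M]-[j<0])$ gives $|\lambda|=n\sum_e|\mu^e|$. Finally, pairs $j'<j$ as above with $j'\equiv j$ modulo $n$ correspond to boxes of the $\mu^e$.
\end{proof}

Since $\sum n_i=24$, there are exactly $N_g$ shapes of weight $g$.

From here until the proof of Theorem~\ref{thm:classification}, we let $F_1,\dots,F_s$ be any collection of \emph{split} fibers of $X_0$, each with a chosen orientation. We only consider shapes that are empty on the other fibers.

Let $Z=S\cup F_1\cup\dots\cup F_s$. Unwinding its $s$ cycles gives an \'etale cover $\widetilde{Z}\to Z$ with deck group $\ZZ^s=\langle\sigma_1,\dots,\sigma_s\rangle$. \'Etale covers extend uniquely over nilpotent thickenings. So we obtain a smooth formal surface $Y_0$ covering the completion of $X_0$ along $Z$, and likewise a cover $Y_A$ for each deformation $X_A$ of $X_0$ over an Artin ring $A$. We write $Y$ for the cover of the completion of $\cX$ along $Z$.

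Fix a lift $\widetilde{S}$ of $S$. It meets one connected component of the preimage of $F_i$, which is an infinite chain of smooth rational curves $E^i_c$, $c\in\ZZ$. We number them following the orientation, so that $\widetilde{S}$ meets $E^i_0$ and $\sigma_iE^i_c=E^i_{c+n_i}$. All these curves, including $\widetilde{S}$, have self-intersection $-2$ in $Y_0$.

\begin{definition}
The \emph{divisor} of a tuple of partitions $\bl=(\lambda^1,\dots,\lambda^s)$ is
\[
D_{\bl}=\widetilde{S}+\sum_{i=1}^s\sum_{c\in\ZZ}d_c(\lambda^i)\,E^i_c\subset Y_0.
\]
\end{definition}

It is a proper curve over $k$ with a finite map to $X_0$. It need not be reduced: the partition $(2,2)$ contributes $E_{-1}+2E_0+E_1$. Nevertheless, it has the cohomology of a smooth $(-2)$-curve.

\begin{lemma}\label{lem:cohomology}
Let $D=D_{\bl}$ and $N_D=\cO_D(D)$. Then $h^0(\cO_D)=h^1(N_D)=1$ and $h^1(\cO_D)=h^0(N_D)=0$.
\end{lemma}
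\begin{proof}
We argue by induction on the number of boxes, the case $D=\widetilde{S}$ being clear. By~\eqref{eq:contents},
\[
D\cdot E^i_c=[c=0]+d_{c-1}-2d_c+d_{c+1}=[c-1\in M(\lambda^i)]-[c\in M(\lambda^i)].
\]
Hence, if adding a box changes $D$ into $D+E$, then $D\cdot E=1$. In the exact sequences
\[
0\to\cO_E(-D)\to\cO_{D+E}\to\cO_D\to 0,\qquad 0\to N_D\to N_{D+E}\to\cO_E(D+E)\to 0,
\]
both line bundles on $E\simeq\PP^1$ have degree $-1$, so they have no cohomology.
\end{proof}

\section{Lifting shapes}\label{sec:lifting}

We start with an observation that will be used twice.

\begin{lemma}\label{lem:push}
Let $D\subset Y_0$ be an effective divisor supported on finitely many components of $\widetilde{Z}$, and let $V$ be the class of its push-forward to $X_0$. If $D$ lifts to a divisor $D_A\subset Y_A$ that is flat over an Artin ring $A$, then $V$ extends to $X_A$.
\end{lemma}
\begin{proof}
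The map $D_A\to X_A$ is finite. The direct image of $\cO_{D_A}$ is flat over $A$, and its restriction to $X_0$ is pure of dimension one. So it has a locally free resolution of length one. Its determinant is a line bundle extending $V$.
\end{proof}

The next proof uses a dimension count that is familiar for stable maps to K3 surfaces~\cite{BHT,LL}.

\begin{proposition}\label{prop:lift}
Let $\bl$ be a shape of weight $g$. Then $D_{\bl}$ lifts uniquely to a divisor $\cD_{\bl}\subset Y$ flat over $R$. Its generic fiber is the normalization of a multitangent $C_{\bl}$ defined over $\KK$.
\end{proposition}
\begin{proof}
Write $D=D_{\bl}$. Along a small extension of Artin $\Lambda$-algebras with kernel $\mathfrak{a}$, the obstruction to extending a lift of $D$ lies in $H^1(N_D)\otimes\mathfrak{a}$, and the extensions form a torsor under $H^0(N_D)\otimes\mathfrak{a}$. By Lemma~\ref{lem:cohomology}, lifts are unique when they exist, so the functor of lifts is pro-represented by a quotient $\Lambda/I$. Moreover, $I\subset\fm$ is generated by at most $h^1(N_D)=1$ element.

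As $\lambda^i$ is $n_i$-balanced, say of weight $a_i$, the push-forward of $D$ is $S+\sum a_iF_i$. This divisor has class $L_0$, so $f_{L_0}\in I$ by Lemma~\ref{lem:push}. Since $I$ is principal and $f_{L_0}\notin\fm^2$, we get $I=(f_{L_0})$. Thus $D$ lifts uniquely along $\varphi$.

By Grothendieck's existence theorem, the lift is a projective flat curve $\cD_{\bl}$ over $R$ with a finite map to $\cX$. Its generic fiber $\cD_{\bl,\KK}$ is Cohen--Macaulay of arithmetic genus zero, again by Lemma~\ref{lem:cohomology}. The push-forward of $\cD_{\bl}$ is a divisor whose class extends $L_0$, so its generic fiber $C_{\bl}$ belongs to $|L|$. By Lemma~\ref{lem:integral}, $C_{\bl}$ is geometrically integral. It follows that $\cD_{\bl,\KK}$ is geometrically irreducible, generically reduced, and birational to $C_{\bl}$. Being Cohen--Macaulay, it is geometrically integral. An integral curve of arithmetic genus zero is smooth, which finishes the proof.
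\end{proof}

\begin{remark}\label{rem:intrinsic}
The lift lies in the completion of $Y$ along $D_{\bl}$. This completion is determined by the unramified map $D_{\bl}\to\cX$. Hence $C_{\bl}$ is unchanged if we add to $F_1,\dots,F_s$ fibers on which $\bl$ is empty, or if we reverse an orientation and transpose the corresponding partition.
\end{remark}

\begin{remark}\label{rem:points}
Let $Y(\overline{R})$ be the set of points of $Y$ with values in finite extensions of $R$ inside $\overline{R}$. By properness, $\cD_{\bl}(\overline{\KK})$ is a subset of $Y(\overline{R})$. The deck group acts freely on $Y(\overline{R})$, and two points have the same image in $X(\overline{\KK})$ if and only if they lie in the same orbit. So the multiple points of $C_{\bl}$ come from intersections of $\cD_{\bl}$ with its translates.
\end{remark}

\section{Local equations and tangency points}\label{sec:local}

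We now work near one chain, and drop the index $i$ from $E^i_c$, $\sigma_i$, $n_i$ and $\lambda^i$. Any partition in a shape of weight $g$ has at most $24g$ boxes. Hence, for shapes $\bl$ and $\bmu$ and a multiple $h$ of $n$, the divisors $\sigma^{h/n}D_{\bl}$ and $D_{\bmu}$ can only meet if $|h|\leq 48g$. For this reason we set $m=72g$, and let $W$ be the completion of $Y$ along the finite chain $E=\bigcup_{|c|\leq m}E_c$. We write $W_0$ for its special fiber.

\subsection{A model for the chain}

Put $J=\{-m-1,\dots,m\}$. Given $z=(z_j)_{j\in J}$ with $z_j\in\tau R$, glue the planes $U_j=\Spec R[u_j,v_j]$, $j\in J$, by requiring that $u_j=1/v_{j-1}$ and that the functions
\[
t=u_jv_j+z_j
\]
agree. Call the result $T_z$. The functions $x=u_{-m-1}$ and $y=v_m$ are regular on $T_z$ and satisfy
\begin{equation}\label{eq:model}
x=u_c\prod_{j\in J,\ j<c}(t-z_j),\qquad xy=\prod_{j\in J}(t-z_j).
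\end{equation}
This is the standard simultaneous resolution~\cite{Brieskorn} of the hypersurface $Q_z$ defined by the second equation. The map $T_z\to Q_z$ is projective, and it is an isomorphism away from the points where $x=y=0$ and $t=z_j$ for two indices $j$. The fiber over the origin $o$ of the special fiber is the chain of curves $\{u_{c-1}=0\}\cup\{v_c=0\}$, with $|c|\leq m$.

\begin{lemma}\label{lem:model}
There is a tuple $z$ such that $W$ is isomorphic to the completion of $T_z$ along the fiber over $o$, with $E_c$ corresponding to $\{u_{c-1}=0\}\cup\{v_c=0\}$. Modulo $\tau$, the function $t$ is a local coordinate on the base of the elliptic fibration. Furthermore, $\val(z_a-z_b)=1$ for all $a\neq b$.
\end{lemma}
\begin{proof}
Modulo $\tau$, the isomorphism is Tate's uniformization of a split multiplicative fiber~\cite[VII]{DR}. We improve it one order at a time. Two extensions of a deformation of $W_0$ from $R/\tau^e$ to $R/\tau^{e+1}$ differ by a class in $H^1(W_0,\Theta)$, where $\Theta$ is the tangent sheaf.

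We compute this group using the affine cover given by the charts. Only consecutive charts meet in $W_0$, and the overlap of the charts $c-1$ and $c$ is $\Spf k[v^{\pm1}][\![t]\!]$ with $v=v_{c-1}$. A vector field on it is a $t$-adically convergent combination of the fields $t^av^b\,v\partial_v$ and $t^av^b\,\partial_t$, with $a\geq 0$ and $b\in\ZZ$. The fields $v\partial_v$ and $t\partial_t$ come from the torus action, so they are regular everywhere. The function $v$ and the field $v\partial_t$ are regular on all charts $j<c$, whereas $v^{-1}$ and $v^{-1}\partial_t$ are regular on all charts $j\geq c$. Thus each of our fields other than $\partial_t$ extends to one whole side of the overlap, and gives a coboundary.

We conclude that $H^1(W_0,\Theta)$ is spanned by the cocycles equal to $\partial_t$ on one overlap and zero on the rest. Such a cocycle is realized by adding the same multiple of $\tau^e$ to all $z_j$ with $j\geq c$. Passing to the limit gives $z$ and the isomorphism.

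Finally, suppose $z_a\equiv z_b$ modulo $\tau^2$ for some $a<b$. The equations $u_a=0$ on $U_a$, $t=z_a$ on $U_j$ for $a<j<b$, and $v_b=0$ on $U_b$ define a flat lift of $E_{a+1}+\dots+E_b$ over $R/\tau^2$. This chain has fewer than $200g$ components, so the class $V$ of its push-forward lies in $\cV$. Lemma~\ref{lem:push} gives $\val\varphi(f_V)\geq 2$, contradicting genericity.
\end{proof}

By~\eqref{eq:model}, a point of $W(\overline{R})$ at which $t\notin\{z_j\}$ is determined by the values of $t$ and $x$.

\subsection{Equations for the lifts}

In these coordinates each lift is a graph, whose zeros are given by a Maya set.

\begin{proposition}\label{prop:graph}
Let $\bl$ be a shape of weight $g$ and let $h$ be a multiple of $n$ with $|h|\leq 48g$. There is a unit $e_h\in R[\![t]\!]^\times$ with the following property. For each $\theta\in\tau R$, the divisor $\sigma^{h/n}\cD_{\bl}\cap W$ has exactly one $\overline{R}$-point with $t=\theta$. This point is defined over $R$, and it satisfies $x=\xi_{\bl,h}(\theta)$, where
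\[
\xi_{\bl,h}(t)=e_h(t)\prod_{j\in(M(\lambda)+h)\cap J}(t-z_j).
\]
\end{proposition}
\begin{proof}
Let $\widehat{Q}$ be the spectrum of the completed local ring of $Q_z$ at $o$, and let $\widehat{T}=T_z\times_{Q_z}\widehat{Q}$. This is a regular scheme of dimension three. Since the $z_j$ are distinct, $\widehat{T}\to\widehat{Q}$ is an isomorphism away from $o$. By Grothendieck's existence theorem, our divisor is the completion of a Cartier divisor $G\subset\widehat{T}$. Its special fiber is
\[
G_0=S'+\sum_c d_{c-h}(\lambda)\,E_c,
\]
where $S'$ is a germ of a section through a point of $E_h$ that is not a node of the chain. The function $t$ is a uniformizer on $S'$.

We first show that $G$ is a graph. The set $G\cap\{\tau=t=0\}$ is contained in $E$, so the image of $G$ in $\widehat{Q}$ is finite over $R[\![t]\!]$. Hence $G\to\Spec R[\![t]\!]$ is proper, and finite over the complement $B$ of the closed point. The scheme $B$ is connected and regular of dimension one. All components of $G$ have dimension two and there are no embedded ones, so $G$ is flat over $B$. The degree is one, as we see on $S'$. Thus $G\to\Spec R[\![t]\!]$ is an isomorphism over $B$. By the valuative criterion, there is a unique point of $G$ over $t=\theta$, and it is defined over $R$.

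The functions $x$ and $y$ restrict to elements of $\Gamma(B,\cO)=R[\![t]\!]$ with product $\prod_J(t-z_j)$. This ring is factorial, so $x|_G=e_h\prod_{j\in A}(t-z_j)$ for a unit $e_h$ and a subset $A\subset J$. It remains to find $A$. Let $l'_c=\#\{j\in J\smallsetminus A: j<c\}$ and $r'_c=\#\{j\in A: j\geq c\}$. Since $u_h$ is a unit on $S'$, computing the order of $x$ on $S'$ with~\eqref{eq:model} gives $|A|=\#\{j\in J: j<h\}$. Equivalently,
\begin{equation}\label{eq:charge}
l'_c-r'_c=c-h.
\end{equation}

Now fix $c$ with $|c|\leq m$ and a general $\gamma\in k^\times$. The function $t$ identifies the divisor $H=\{u_c=\gamma\}\subset\widehat{T}$ with $\Spec R[\![t]\!]$. Its special fiber crosses $E_c$ transversally and misses the other components of $G_0$. So $G\cap H$ is defined by a power series whose reduction modulo $\tau$ has order $d_{c-h}(\lambda)$. On the other hand, by~\eqref{eq:model}, over $B$ the same scheme is defined by
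\[
e_h\prod_{j\in A,\ j\geq c}(t-z_j)\;-\;\gamma\prod_{j\in J\smallsetminus A,\ j<c}(t-z_j),
\]
since the two products have no common zero on $B$. The reduction of this series has order $\min(l'_c,r'_c)$. Two series with the same divisor on $B$ differ by a unit, so
\begin{equation}\label{eq:min}
\min(l'_c,r'_c)=d_{c-h}(\lambda).
\end{equation}
Equations~\eqref{eq:charge} and~\eqref{eq:min} determine $r'_c$ for $|c|\leq m$, and together with $|A|$ these numbers determine $A$. The set $M(\lambda)+h$ contains all integers below $J$ and none above it. By~\eqref{eq:contents}, its intersection with $J$ satisfies the same equations, hence it equals $A$.
\end{proof}

\subsection{The nodes}

We can now find one node for each hook of length divisible by $n$.

\begin{proposition}\label{prop:nodes}
The curve $C_{\bl}$ has $g$ nodes and no other singularities. Their $2g$ preimages in the normalization are $\KK$-points.
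\end{proposition}
\begin{proof}
Let $M=M(\lambda)$. Take a pair $j'<j$ with $j'\notin M$ and $j\in M$ such that $n$ divides $h=j-j'$. Set $A=M\smallsetminus(M+h)$ and $A'=(M+h)\smallsetminus M$. Both are subsets of $J$, and we have $j\in A$ and $|A'|=|A|+h$. After cancelling common factors, the equation $\xi_{\bl,0}=\xi_{\bl,h}$ reads
\[
e_0(t)\prod_{a\in A}(t-z_a)=e_h(t)\prod_{a\in A'}(t-z_a).
\]
Substitute $t=z_j+\tau^{h+1}w$. By Lemma~\ref{lem:model}, for $a\neq j$ the expression $(t-z_a)/\tau$ reduces modulo $\tau$ to a non-zero constant. So do $e_0(t)$ and $e_h(t)$. After dividing by $\tau^{|A|+h}$, the equation reduces to $\kappa w=\kappa'$ with $\kappa,\kappa'\in k^\times$. Hensel's lemma provides a solution $t=\theta\in\tau R$ with
\begin{equation}\label{eq:valuations}
\val(\theta-z_j)=h+1,\qquad\val(\theta-z_a)=1\quad\text{for }a\neq j.
\end{equation}
By Proposition~\ref{prop:graph}, the divisors $\cD_{\bl}$ and $\sigma^{h/n}\cD_{\bl}$ share an $R$-point $P$ with $t=\theta$. Therefore $P$ and $\sigma^{-h/n}P$ are distinct $\KK$-points of the normalization of $C_{\bl}$ with the same image. We call $P$ the \emph{upper point} of this pair. It is determined by the pair, since the deck group acts freely and $h>0$. In turn, $P$ determines the chain, and by~\eqref{eq:valuations} it determines $j$ and $h$.

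Letting the chain and the hook vary, Lemma~\ref{lem:balanced} yields $g$ pairs with distinct upper points. The $\delta$-invariants of the singular points of $C_{\bl}$ add up to $g$, and a point with $b$ branches has $\delta\geq\binom{b}{2}$. Hence equality holds at each singular point, and any two points of the normalization with the same image form one of our pairs.

Suppose three points had the same image. They would be of the form $P$, $\sigma^{-a}P$ and $\sigma^{-a'}P$ with $0<a<a'$, so $P$ would be the upper point of two pairs. This is impossible. Thus each singular point has two branches and $\delta=1$, so it is a node.
\end{proof}

\section{A combinatorial classification of multitangents}\label{sec:classification}

The local equations also tell the lifts apart.

\begin{proposition}\label{prop:distinct}
If $C_{\bl}=C_{\bmu}$, then $\bl=\bmu$.
\end{proposition}
\begin{proof}
Fix $i$ and use the model of Section~\ref{sec:local} for the $i$-th chain. For $\theta\in\tau R$, let $P_\theta$ be the point of $\cD_{\bmu}\cap W$ with $t=\theta$. By Remark~\ref{rem:points}, $P_\theta$ lies on a translate of $\cD_{\bl}$. Only translates by powers of $\sigma_i$ meet the $i$-th chain. So this translate is $\sigma_i^{h/n_i}\cD_{\bl}$, and $|h|\leq 48g$ because it meets $D_{\bmu}$.

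Some value of $h$ occurs for infinitely many $\theta$. By Proposition~\ref{prop:graph} and Weierstrass preparation, $\xi_{\bmu,0}=\xi_{\bl,h}$. Comparing zeros gives $M(\mu^i)\cap J=(M(\lambda^i)+h)\cap J$. These sets have $m+1$ and $m+1+h$ elements, so $h=0$ and $\mu^i=\lambda^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Over $k'$ all singular fibers are split, so we may take $F_1,\dots,F_s$ to be all of them. Propositions~\ref{prop:lift}, \ref{prop:nodes} and~\ref{prop:distinct} give $N_g$ distinct nodal multitangents defined over $k'(\!(\tau)\!)$. By Theorem~\ref{thm:YZ} there are no others. In particular, the absolute Galois group of $\KK$ acts on them through $\Gal(k'/k)$.

An element $\rho\in\Gal(k'/k)$ acts on $\cX\otimes_kk'$, preserving $S$ and permuting the oriented fibers. It lifts to the cover so as to preserve $\widetilde{S}$. If $\rho F_i=F_{i'}$, the lift sends $E^i_c$ to $E^{i'}_c$ or to $E^{i'}_{-c}$, according to whether or not the chosen orientations correspond. Since transposition exchanges $d_c$ and $d_{-c}$, we get $\rho D_{\bl}=D_{\rho\bl}$. Uniqueness in Proposition~\ref{prop:lift} implies $\rho C_{\bl}=C_{\rho\bl}$. This proves (i).

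For (ii), we apply Proposition~\ref{prop:nodes} over $k$ to the collection of fibers that are split over $k$. By Remark~\ref{rem:intrinsic}, this does not change $C_{\bl}$.
\end{proof}

\section{Totally rational and real multitangents}\label{sec:rational}

We first explain how to return from Laurent series to the ground field.

\begin{lemma}\label{lem:transfer}
Let $K$ be a large field and let $\KK$ be $K(\!(\tau)\!)$ or $K(\!(\varepsilon)\!)(\!(\tau)\!)$. Suppose a K3 surface of genus $g$ over $\KK$ has $N_g$ nodal multitangents. Then there is one over $K$ with $N_g$ nodal multitangents, of which at least as many are defined over the ground field, and at least as many are totally rational.

If $K=\RR$, and $\sqrt{-1}$ lies in the field of definition of every multitangent not defined over $\KK$, then the number of real multitangents can be taken equal to the number defined over $\KK$.
\end{lemma}
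\begin{proof}
A large field $K$ is existentially closed in $K(\!(\tau)\!)$, and the latter field is large~\cite{Pop}. Hence every finitely generated $K$-subalgebra $A\subset\KK$ has a $K$-homomorphism $A\to K$.

For $A$ sufficiently large, our surface extends to a family of K3 surfaces of genus $g$ over $A$. Its multitangents extend to a subscheme of the relative linear system that is finite \'etale of degree $N_g$ and parametrizes nodal rational curves. Those defined over $\KK$ extend to disjoint sections. For the totally rational ones, we also extend the normalization and the $2g$ distinct preimages of the nodes. In the last case of the statement, we may further assume that $-1$ is a square on the complement of the sections. The fiber over $A\to K$ has all the required properties.
\end{proof}

Next, we construct an elliptic surface with only split fibers. This is the one step that uses the hypothesis on $-1$.

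\begin{proposition}\label{prop:split}
If $-1$ is a sum of two squares in $K$, there is an elliptic K3 surface with a section over $k=K(\!(\varepsilon)\!)$ whose singular fibers are twelve split cycles of length two.
\end{proposition}
\begin{proof}
The conic $\alpha^2+\beta^2+\gamma^2=0$ has a $K$-point, hence one with $\alpha\beta\gamma\neq 0$. Let $\Pi=(t^2-1)(t^2-4)$, and let $X_0$ be the minimal elliptic surface with equation
\begin{equation}\label{eq:split}
y^2=x\,\bigl(x-\alpha^2\Pi\bigr)\bigl(x+\beta^2(\Pi+\varepsilon^2\gamma^2)\bigr).
\end{equation}
Since $\alpha^2\Pi+\beta^2(\Pi+\varepsilon^2\gamma^2)=-\gamma^2(\Pi-\varepsilon^2\beta^2)$, the discriminant is a non-zero constant times
\[
\Pi^2\,(\Pi+\varepsilon^2\gamma^2)^2\,(\Pi-\varepsilon^2\beta^2)^2.
\]
The three quartics are pairwise coprime because $\beta^2+\gamma^2\neq 0$. By Hensel's lemma, each has four distinct roots in $k$. Over these twelve roots, equation~\eqref{eq:split} becomes
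\[
\begin{array}{lll}
y^2=x^2\bigl(x+(\varepsilon\beta\gamma)^2\bigr) & \text{ if } & \Pi=0,\\[2pt]
y^2=x^2\bigl(x+(\varepsilon\alpha\gamma)^2\bigr) & \text{ if } & \Pi=-\varepsilon^2\gamma^2,\\[2pt]
y^2=x\bigl(x-(\varepsilon\alpha\beta)^2\bigr)^2 & \text{ if } & \Pi=\varepsilon^2\beta^2.
\end{array}
\]
These are nodal cubics. The slopes at the node are $\pm\varepsilon\beta\gamma$, $\pm\varepsilon\alpha\gamma$ and $\pm\varepsilon\alpha\beta$, which lie in $k$. So each of the twelve fibers is a split cycle of length two. The roots of the cubic in~\eqref{eq:split} have degree at most four in $t$ and the discriminant has degree 24. Thus the fiber at infinity is smooth and $X_0$ is a K3 surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a generic deformation of the surface from Proposition~\ref{prop:split}. By Theorem~\ref{thm:classification}, it has $N_g$ multitangents, all totally rational over $K(\!(\varepsilon)\!)(\!(\tau)\!)$. Lemma~\ref{lem:transfer} gives the result over $K$. For odd $p$, the equation $a^2+b^2=-1$ has a smooth solution modulo $p$, so $\QQ_p$ satisfies the hypothesis.
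\end{proof}

We turn to the reals. Let $X_0$ be a real semistable elliptic K3 surface with a section. The real locus of a smooth fiber has Euler characteristic $0$, and that of a split cycle of length $n$ has Euler characteristic $-n$. A real nodal fiber that is not split consists of a circle and an isolated point, so it contributes $1$. On the other hand, Comessatti's inequality (see~\cite{DK}) gives
\begin{equation}\label{eq:comessatti}
\chi(X_0(\RR))\geq 2-h^{1,1}(X_0)=-18.
\end{equation}
In particular, the singular fibers of $X_0$ cannot all be split.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $X_0$ be the universal elliptic curve with a point of order seven:
\[
y^2+(1+t-t^2)\,xy+(t^2-t^3)\,y=x^3+(t^2-t^3)\,x^2,\qquad \Delta=t^7(t-1)^7(t^3-8t^2+5t+1).
\]
It is a semistable K3 surface. Over $t=0,1,\infty$ the Weierstrass cubic is $y^2\pm xy=x^3$, so these fibers are split cycles of length seven. The cubic factor of $\Delta$ has three real roots, and they give nodal fibers. The first three fibers contribute $-21$ to $\chi(X_0(\RR))$, so by~\eqref{eq:comessatti} none of the nodal ones is split.

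A shape is therefore invariant under conjugation exactly when its partitions on the three nodal fibers equal their transposes. Such partitions have generating series $\prod_n(1+q^{2n-1})$. By Lemma~\ref{lem:balanced}, there are $R_g$ invariant shapes of weight $g$. By Theorem~\ref{thm:classification}, a generic deformation has $R_g$ multitangents defined over $\RR(\!(\tau)\!)$, and the others have field of definition $\CC(\!(\tau)\!)$. Lemma~\ref{lem:transfer} gives the real surface.

The logarithms of the numbers of all partitions of $a$, and of self-transpose ones, are asymptotic to $\pi\sqrt{2a/3}$ and $\pi\sqrt{a/6}$, respectively. There are only polynomially many ways to distribute $g$ among the 24 factors of the generating series. Maximizing over them with the Cauchy--Schwarz inequality gives
\[
\log R_g\sim\pi\sqrt{\left(21\cdot\tfrac23+3\cdot\tfrac16\right)g}=\pi\sqrt{29g/2},\qquad\log N_g\sim\pi\sqrt{16g}.\qedhere
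\]
\end{proof}

\begin{remark}
The shapes that are empty on the three nodal fibers give real multitangents with real nodes and real branches, by Theorem~\ref{thm:classification}~(ii). They have generating series $\prod_n(1-q^n)^{-21}$, so there are $N_g^{\sqrt{7/8}+o(1)}$ of them.
\end{remark}

Inequality~\eqref{eq:comessatti} is an obstruction to the method, and it says nothing about real surfaces far from the elliptic limit. Over $\QQ_2$, a single semistable elliptic K3 surface with only split fibers would prove Theorem~\ref{thm:main} in all genera, but we have not found one. This leaves the following problem:

\begin{question}
Does the conclusion of Theorem~\ref{thm:main} hold over $\QQ_2$? Are there real K3 surfaces of arbitrarily large genus $g$ with $N_g$ real multitangents?
\end{question}

\end{document}
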